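\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{The Harrison map and the slopes of the\\ discrete potential KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Papageorgiou, Tongas and Veselov showed that the invariants of the full
three-parameter symmetry group of the discrete potential KdV equation on
$\mathbb{Z}^4$ are related by a Yang-Baxter map, the Harrison map. A short
self-contained proof of this result is given. The equation is read as the formula
for the slope of a line through two points. Both the form of the map and its
Yang-Baxter property then follow by computing the height of a third point above
this line.
\end{abstract}

\section{Introduction}\label{intro}

The Yang-Baxter (YB) equation came to mathematics from exactly solvable models of
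statistical mechanics. Drinfeld \cite{drin} proposed to look for its solutions among
maps of sets, and such solutions are now known as YB maps \cite{ves}. A family of maps
$R(\gamma_1,\gamma_2)$ of $\mathbb{X}\times\mathbb{X}$ is of this kind if
\begin{equation}\label{YB}
R^{23}(\gamma_2,\gamma_3)\,R^{13}(\gamma_1,\gamma_3)\,R^{12}(\gamma_1,\gamma_2)=
R^{12}(\gamma_1,\gamma_2)\,R^{13}(\gamma_1,\gamma_3)\,R^{23}(\gamma_2,\gamma_3),
\end{equation}
where $R^{ij}$ acts on the factors $i$ and $j$ of $\mathbb{X}^3$.

Papageorgiou, Tongas and Veselov \cite{PTV} obtained YB maps from symmetries of
integrable lattice equations. Their central example is the {\em discrete potential
Korteweg -- de Vries} (dpKdV) equation
\begin{equation}\label{kdv}
(f_{i,j}-f)(f_i-f_j)=\alpha_i-\alpha_j,\qquad i\neq j,
\end{equation}
imposed on all elementary squares of a multi-dimensional lattice. Subscripts of $f$
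denote unit shifts, and the parameters $\alpha_i$ are pairwise distinct. The equation
is preserved by the three-parameter group $G$ which acts as $f\mapsto af+b$ on the even
vertices and as $f\mapsto a^{-1}f+c$ on the odd ones. On $\mathbb{Z}^4$ the ratios
\begin{equation}\label{inv}
x=\frac{f_1-f_3}{f_2-f_3},\quad y=\frac{f_{1,3}-f_{3,4}}{f_{2,3}-f_{3,4}},\quad
u=\frac{f_{1,4}-f_{3,4}}{f_{2,4}-f_{3,4}},\quad v=\frac{f_1-f_4}{f_2-f_4}
\end{equation}
are invariants of $G$, since each involves vertices of one parity only. The main result
of \cite{PTV} (Proposition 3.1 there) says that they are related by a YB map, namely
the {\em Harrison map} $R(\gamma_1,\gamma_2):(x,y)\mapsto(u,v)$,
\begin{equation}\label{H}
u=yQ,\quad v=xQ^{-1},\quad
Q=\frac{(1-\gamma_2)+(\gamma_2-\gamma_1)x+\gamma_2(\gamma_1-1)xy}
{(1-\gamma_1)+(\gamma_1-\gamma_2)y+\gamma_1(\gamma_2-1)xy},
\end{equation}
with the parameters
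\begin{equation}\label{gamma}
\gamma_{k-2}=\frac{\alpha_2-\alpha_k}{\alpha_1-\alpha_k},\qquad k\geq3.
\end{equation}

In \cite{PTV} the equations on the 4-cube are transformed into a system which also
arises from another lattice equation, $Q3_{\delta=0}$. The YB property then rests on
the three-dimensional consistency of that equation, taken from \cite{ABS2}. A route
through the five-dimensional lattice is mentioned, but not carried out.

For the map alone, without its relation to dpKdV, other proofs of (\ref{YB}) are known.
Adler, Bobenko and Suris \cite{ABS1} proved an incidence theorem for pencils of conics,
which in suitable coordinates is the YB property of their map $F_I$. The Harrison map
is obtained from $F_I$ by a twist with a symmetry and a conjugation \cite{PSTV}.
Kassotakis \cite{Kas} derived it from an identity for three involutions, which Adler
\cite{Adler} had established by computation. Lax matrices can be used as well
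\cite{SV,KK}.

In this paper we prove the whole result from one elementary identity: the product
$(f_i-f_k)(f_{i,k}-f_{k,l})$ is the height of the point $(f_i,\alpha_i)$ above the line
through $(f_k,\alpha_k)$ and $(f_l,\alpha_l)$. The symmetry of this product in $k,l$
appears in \cite{PTV}; the simplification comes from using its value. It reduces the
derivation of (\ref{H}) to one linear equation, and it gives in two lines the only
consistency relation needed for (\ref{YB}). No second lattice equation, conics, Lax
matrices or consistency in more than three dimensions are involved, and no result is
quoted in the proof.

The identity is derived in section \ref{sec2}. The two halves of the result are
Propositions \ref{p1} and \ref{p2} in section \ref{sec3}. In section \ref{sec4} we treat
the two-parameter and one-parameter constructions of \cite{PTV} in the same way, and we
close with some questions.

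\section{Slopes, heights and 3D consistency}\label{sec2}

\subsection{The height of a point above a line}

Equation (\ref{kdv}) says that $f_{i,j}-f$ is the slope of the line through the points
$P_i=(f_i,\alpha_i)$ and $P_j=(f_j,\alpha_j)$. Take three different directions $i,k,l$.
Let $m=f_{k,l}-f\neq0$ be the slope of $P_kP_l$, and let $h_i$ be the height of $P_i$
above this line. The line can be described starting from either of its two points, so
\begin{equation}\label{h1}
h_i=\alpha_i-\alpha_k-m(f_i-f_k)=\alpha_i-\alpha_l-m(f_i-f_l).
\end{equation}
Substituting $\alpha_i-\alpha_k=(f_{i,k}-f)(f_i-f_k)$, and likewise for $l$, we get
\begin{equation}\label{h2}
h_i=(f_i-f_k)(f_{i,k}-f_{k,l})=(f_i-f_l)(f_{i,l}-f_{k,l}).
\end{equation}

\subsection{Shifts as substitutions}\label{shifts}

Regard $f,f_1,\dots,f_5$ and $\alpha_1,\dots,\alpha_5$ as indeterminates, let $K$ be
the field of rational functions of them, and define $f_{i,j}\in K$ by (\ref{kdv}). Let
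$T_k$ be the substitution which fixes the parameters, exchanges $f$ with $f_k$, and
sends $f_i$ to $f_{i,k}$ for $i\neq k$. It is its own inverse, because
$f_k+(\alpha_i-\alpha_k)/(f_{i,k}-f)=f_i$. Hence it is an automorphism of $K$. In
particular $f_{i,k}\neq f_{j,k}$ for distinct $i,j,k$, and $h_i\neq0$.

Using first (\ref{h2}), and then $\alpha_i-\alpha_l=h_i+m(f_i-f_l)$ from (\ref{h1}), we
find
\[
T_kT_lf_i=f_k+\frac{\alpha_i-\alpha_l}{f_{i,k}-f_{k,l}}
=f_k+\frac{(\alpha_i-\alpha_l)(f_i-f_k)}{h_i}
=f_i+\frac{m\,(f_i-f_k)(f_i-f_l)}{h_i}.
\]
The last expression is symmetric in $k$ and $l$. Therefore
\begin{equation}\label{comm}
T_kT_lf_i=T_lT_kf_i\qquad\text{for distinct } i,k,l.
\end{equation}

\begin{rem}
Relation (\ref{comm}) is the well-known 3D consistency of dpKdV \cite{WE,ABS2}. It is
also the classical symmetry of Thiele's reciprocal differences \cite{MT}, the first of
which is the slope used above. For lattice equations viewed as birational group
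actions, see e.g.\ \cite{Atk}.
\end{rem}

\section{The full symmetry group and the Harrison map}\label{sec3}

\subsection{The map from two heights}\label{map}

Let $f$ be any complex-valued solution of dpKdV on $\mathbb{Z}^4$. By (\ref{kdv}) the
values at opposite corners of a square are different. So the invariants (\ref{inv}) are
finite and non-zero, and $y\neq1$. By section \ref{shifts} the same is true in $K$, and
the following calculation applies to both settings.

Let $h_1,h_2$ be the heights of $P_1,P_2$ above the line $P_3P_4$. Dividing (\ref{h2})
for $i=1$ by (\ref{h2}) for $i=2$ gives
\begin{equation}\label{prod}
xy=uv=h_1/h_2 .
\end{equation}
By (\ref{h1}) we have $m(f_i-f_k)=\alpha_i-\alpha_k-h_i$ for $i=1,2$ and $k=3,4$, whence
\begin{equation}\label{xv}
x=\frac{\alpha_1-\alpha_3-h_1}{\alpha_2-\alpha_3-h_2},\qquad
v=\frac{\alpha_1-\alpha_4-h_1}{\alpha_2-\alpha_4-h_2}.
\end{equation}
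This is a parametrization of the map by the two heights, and it remains to eliminate
them. Write $h_2=(\alpha_1-\alpha_2)t$, so that $h_1=(\alpha_1-\alpha_2)txy$. Since
$\alpha_1-\alpha_2=(1-\gamma_1)(\alpha_1-\alpha_3)=(1-\gamma_2)(\alpha_1-\alpha_4)$,
formulas (\ref{xv}) become
\[
x=\frac{1-(1-\gamma_1)txy}{\gamma_1-(1-\gamma_1)t},\qquad
v=\frac{1-(1-\gamma_2)txy}{\gamma_2-(1-\gamma_2)t}.
\]
The first is the linear equation $st=\gamma_1x-1$, where $s=(1-\gamma_1)x(1-y)\neq0$.
Multiplying the numerator and the denominator of the second by $s$, we obtain
\begin{equation}\label{v}
v=x\,\frac{(1-\gamma_1)(1-y)+(1-\gamma_2)(1-\gamma_1x)\,y}
{\gamma_2(1-\gamma_1)\,x\,(1-y)+(1-\gamma_2)(1-\gamma_1x)}.
\end{equation}

\begin{prop}\label{p1}
For every solution of dpKdV on $\mathbb{Z}^4$, the Harrison map (\ref{H}) with
parameters (\ref{gamma}) is defined at the pair of invariants $(x,y)$ and takes it to
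$(u,v)$.
\end{prop}

Indeed, on opening the brackets the fraction in (\ref{v}) is $Q^{-1}$. Its denominator
is non-zero by construction, and its numerator is non-zero because $v\neq0$. Finally
$u=xy/v=yQ$ by (\ref{prod}).

\subsection{The YB relation}\label{ybsec}

We now work in $K$ and put
\[
X_k=\frac{f_1-f_k}{f_2-f_k},\qquad k=3,4,5.
\]
The invariants (\ref{inv}) are $x=X_3$, $y=T_3X_4$, $u=T_4X_3$ and $v=X_4$. In section
\ref{map} the directions $3,4$ may be replaced by any two distinct $k,l\in\{3,4,5\}$, so
\begin{equation}\label{face}
R(\gamma_{k-2},\gamma_{l-2}):\ (X_k,\,T_kX_l)\mapsto(T_lX_k,\,X_l).
\end{equation}
Let $n$ be the remaining element of $\{3,4,5\}$. The automorphism $T_n$ fixes the
parameters, so (\ref{face}) stays true when $T_n$ is applied to all four entries.
Moreover $T_kT_lX_n=T_lT_kX_n$ by (\ref{comm}), since $X_n$ depends only on
$f_1,f_2,f_n$.

Put $z=T_3T_4X_5$ and follow the two sides of (\ref{YB}) around the cube, as in
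\cite{ABS1,PTV}. Each arrow is (\ref{face}) or its image under $T_n$:
\begin{equation}\label{chain}
\begin{aligned}
(x,y,z)&\xrightarrow{R^{12}}(T_4X_3,\ X_4,\ T_3T_4X_5)
&\qquad (x,y,z)&\xrightarrow{R^{23}}(X_3,\ T_3T_5X_4,\ T_3X_5)\\
&\xrightarrow{R^{13}}(T_4T_5X_3,\ X_4,\ T_4X_5)
& &\xrightarrow{R^{13}}(T_5X_3,\ T_3T_5X_4,\ X_5)\\
&\xrightarrow{R^{23}}(T_4T_5X_3,\ T_5X_4,\ X_5),
& &\xrightarrow{R^{12}}(T_5T_4X_3,\ T_5X_4,\ X_5).
\end{aligned}
\end{equation}
The two final triples are equal.

\begin{prop}\label{p2}
The Harrison map satisfies the YB relation (\ref{YB}) identically in
$x,y,z,\gamma_1,\gamma_2,\gamma_3$, and hence at every point where both sides are
defined.
\end{prop}

In view of (\ref{chain}), we need only check that these six elements of $K$ are
algebraically independent. The field which they generate contains every entry of the
first chain, and so contains $X_3,X_4,X_5,\gamma_1,\gamma_2,\gamma_3$. The latter six
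are independent, being invertible M\"obius functions of
$f_3,f_4,f_5,\alpha_3,\alpha_4,\alpha_5$ respectively, with coefficients in
$\mathbb{C}(f_1,f_2,\alpha_1,\alpha_2)$. The field thus has transcendence degree six,
and its six generators are independent. This completes the proof of the result stated
in the Introduction.

\begin{rem}
Exchanging $k$ and $l$ in (\ref{face}) shows that $R(\gamma_2,\gamma_1)$ takes $(v,u)$
to $(y,x)$. So the Harrison map is also reversible.
\end{rem}

\section{Smaller symmetry groups}\label{sec4}

\subsection{The two-parameter subgroup}

The differences $X_k=f_k-f_1$, $k=3,4,5$, are invariants of the subgroup $a=1$ of $G$.
Define $x,y,u,v$ from them as in section \ref{ybsec}, and put
$\beta_{k-2}=\alpha_k-\alpha_1$. Identities (\ref{h2}) and (\ref{h1}) for the line
$P_3P_4$ now read
\[
xy=uv=h_1,\qquad mx=\beta_1+h_1,\qquad mv=\beta_2+h_1 .
\]
Hence
\[
u=y\,\frac{\beta_1+xy}{\beta_2+xy},\qquad v=x\,\frac{\beta_2+xy}{\beta_1+xy},
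\]
which is the map of \cite[section 3.1]{PTV}. Section \ref{ybsec}, with $\beta$ in place
of $\gamma$, proves its YB property.

\subsection{One-parameter groups}

For completeness we show that (\ref{chain}) also covers the general statement on edge
invariants, Proposition 2.1 of \cite{PTV}. Here the argument is theirs, with the choice
of initial data written out. All data are taken in general position.

Consider an equation on quadrilaterals which determines each of its four arguments
uniquely from the other three. Let $I(f,f')$ be an invariant of a symmetry group,
attached to the edges, such that $I(f,f')=x$ can be solved for $f'$. Suppose that on
every quadrilateral satisfying the equation a map $R(\alpha_k,\alpha_l)$ takes
$\big(I(f,f_k),I(f_k,f_{k,l})\big)$ to $\big(I(f_l,f_{k,l}),I(f,f_l)\big)$.

\begin{prop}
If the equation is 3D consistent, then $R$ is a YB map.
\end{prop}

To see this, label the directions $3,4,5$. Given $x,y,z$, choose $f$ and then
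$f_3,f_{3,4},f_{3,4,5}$ in turn so that $I$ takes the values $x,y,z$ along this path.
The equation on three faces determines $f_4$, $f_{3,5}$ and then $f_5$. By consistency
the data $f,f_3,f_4,f_5$ extend to a solution on the cube, and by uniqueness this
solution has the chosen values on the path. Now (\ref{chain}) holds with
$X_k=I(f,f_k)$ and with $T_k$ the lattice shifts.

\section{Perspectives}

Both multi-parameter constructions of \cite{PTV} come from the heights of points above
one line: one height for the two-parameter group, and two heights for the full group.
Which curves should replace this line for the other equations of \cite{ABS2}? One may
also ask whether the parametrization (\ref{xv}) has a matrix version leading to the
non-abelian maps of \cite{KK}.

\end{document}
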